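\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Tr}{\operatorname{Tr}_\Gamma}
\newcommand{\U}{\mathbb{U}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
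\newcommand{\db}{\bar{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Weil-Petersson potential and real weights]{The Weil-Petersson potential on the quasi-Fuchsian deformation space and Bers operators of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 30F60, 30F40, 46L10}
\keywords{Potential, quasi-Fuchsian, Fuglede--Kadison determinant, Hausdorff dimension}

\begin{abstract}
Teo expressed the Weil-Petersson potential on the quasi-Fuchsian deformation space through a regularized determinant on holomorphic one-forms. We define this determinant for forms of every real weight $s>1/2$ and for all quasi-Fuchsian groups of finite type. We prove that its logarithm is $(6s^2-6s+1)/12\pi$ times the normalized potential whenever $2s$ exceeds the Hausdorff dimension $\delta$ of the limit set. This is exactly the range in which the Bers operator of weight $s$ is bounded. The formula is false for the full range $s>1/2$: near the Fuchsian groups of closed surfaces, it cannot be continued across any boundary point of the region $\delta<2s$.
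\end{abstract}
\maketitle

\section{Introduction}

In \cite{TT2}, Takhtajan and Teo obtained a Weil-Petersson potential on the identity component of the universal Teichm\"uller space from the Fredholm determinant $\det(I-K_1K_1^*)$, where $K_1$ is the Grunsky operator. This determinant does not exist for the limit set of a cocompact quasi-Fuchsian group $\Gamma$, unless $\Gamma$ is Fuchsian. Teo \cite{Teo1} therefore replaced the trace by $\Tr$, the integral of the kernel along the diagonal over a fundamental domain. For closed surfaces of genus $g$ she proved that
\begin{equation}\label{teo}
S_2:=-\Tr\log(I-K_1K_1^*)=\frac{\SSS}{12\pi},\qquad \SSS=8\pi(2g-2)-S_{cl},
\end{equation}
where $S_{cl}$ is the classical Liouville action of \cite{TT1}. By the Grunsky equality, $I-K_1K_1^*=K_2K_2^*$, where $K_2$ acts between the two components of the domain of discontinuity with kernel $\pi^{-1}(z-\zeta)^{-2}$. Thus \eqref{teo} evaluates the Fuglede--Kadison determinant of $K_2$.

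The operator $K_2$ is the member $s=1$ of the family $K[s]$ with kernels
$$\frac{2s-1}{\pi}\frac{1}{(z-\zeta)^{2s}},$$
which Bers \cite{Bers} introduced for integers $s\geq2$. Two other determinants of these operators have been evaluated at integer weights. Teo \cite{Teo2} treated the Fredholm determinant for smooth curves. McIntyre and Teo \cite{MTe} treated the determinant on the finite dimensional space of automorphic forms, where Selberg type products enter. Both formulas contain Mumford's polynomial $6s^2-6s+1$. A fermionic Grunsky operator for Weil-Petersson curves is used in \cite{MW}.

In this paper we extend \eqref{teo} to real weights, allowing parabolic and elliptic elements, and we study how far the extension reaches. The answer depends on the Hausdorff dimension $\delta\in[1,2)$ of the limit set. We show that $K[s]$ is bounded if and only if $2s>\delta$, and that it is then invertible (Proposition \ref{invertible}). Our main formula (Theorem \ref{main}) is
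\begin{equation}\label{intro}
S_2[s]:=-\Tr\log\bigl(K[s]K[s]^*\bigr)=\frac{6s^2-6s+1}{12\pi}\,\SSS\qquad\text{for all real } s>\frac{\delta}{2}.
\end{equation}

The inverse of $K[s]$ continues analytically, as a bounded operator, to all $s>1/2$. So $S_2[s]$ is defined on the whole range where the Bergman spaces are nonzero. Since the right side of \eqref{intro} is a polynomial in $s$, one would expect the formula to hold on this whole range. We disprove this (Theorem \ref{sharp}). For closed surfaces, the Fuchsian locus has a neighbourhood $\cU$ with two properties. First, at every non-Fuchsian point of $\cU$ the formula fails for all $s$ close to $1/2$. Second, for fixed $s$, it fails somewhere in every neighbourhood of every boundary point of $\{\delta<2s\}$ that lies in $\cU$. We do not know whether the second property persists outside $\cU$, or whether the formula fails at each single point with $\delta>2s$.

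The proof of \eqref{intro} uses Bers' reproducing formula, and compares two Green kernels of $\db$ in the manner of McIntyre and Takhtajan \cite{MTa}. The proof of its failure rests on a bound for the number of small singular values. That bound is modelled on the commutator estimates which give regularity of spectral measures in free probability, see \cite{BM}. We combine it with the subharmonicity of the logarithm of the Fuglede--Kadison determinant, due to Brown \cite{Brown}.

\section{Definition of the function $S_2[s]$}

\subsection{The deformation space $\DD$}
\subsubsection{Notation}
Let $\Gamma_0\subset\PSL(2,\R)$ be a Fuchsian group of finite covolume, and let $\U$, $\bL$ be the upper and lower half planes. The deformation space $\DD$ consists of the marked groups $\Gamma=w\Gamma_0w^{-1}\subset\PSL(2,\C)$, with $w$ quasiconformal and fixing $0,1,\infty$. The limit set $\cC$ of $\Gamma$ is a quasicircle through $\infty$. Its complement $\Omega$ has components $\Omega_1=w(\U)$ and $\Omega_2=w(\bL)$. Let $f_1:\U\to\Omega_1$ and $f_2:\bL\to\Omega_2$ be the conformal maps fixing $0,1,\infty$, and let $\Gamma_1=f_1^{-1}\Gamma f_1$.

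Let $\Omega^{-1,1}(\Gamma)$ be the finite dimensional space of bounded harmonic Beltrami differentials for $\Gamma$. If $w_\mu$ is the normalized solution of the Beltrami equation, then $\mu\mapsto\Gamma^\mu=w_\mu\Gamma w_\mu^{-1}$, for small $\mu\in\Omega^{-1,1}(\Gamma)$, gives the Bers coordinates at $\Gamma$. The space $\DD$ is a product of two Teichm\"uller spaces. A \emph{slice} is a subset on which the marked surface $\Gamma\bk\Omega_2$ is fixed. Each slice is connected and contains a Fuchsian group. It is locally parametrized by those $\mu$ which vanish on $\Omega_2$.

Write the hyperbolic metric of $\Omega$ as $2|dz|/r(z)$. By Koebe's theorem, $\dist(z,\cC)\leq r(z)\leq4\dist(z,\cC)$. Put
$$dm=\frac{d^2z}{r(z)^{2}},\qquad \kappa(z,u)=\frac{r(z)r(u)}{(r(z)+r(u)+|z-u|)^2}\leq\frac14 .$$
For real $p$ and $q\in\{0,1\}$, a form of type $(p,q)$ is a function $\omega$ whose pull-back by a conformal map $\gamma$ is $(\omega\circ\gamma)(\gamma')^p\,\ov{\gamma'}^{\,q}$. Its pointwise norm is $|\omega|_r=r^{p+q}|\omega|$. We use the same notation for kernels, which are forms in two variables. Lebesgue norms of forms are those of $|\omega|_r$ with respect to $m$, and $\|\omega\|$ is the $L^2$ norm.

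The hyperbolic metric is complete, so there are compactly supported cut-off functions tending to $1$ whose gradients tend uniformly to $0$. Hence $\iint d\theta=0$ whenever a one-form $\theta$ and $d\theta$ are both integrable, on $\Omega_1$ or on $\Gamma\bk\Omega_1$. We refer to this as Stokes' theorem.

\subsubsection{The dimension of the limit set}
We use two facts about a non-elementary geometrically finite group. Its Poincar\'e series converges exactly at the exponents larger than the Hausdorff dimension $\delta$ of the limit set \cite{Sul}. The Assouad dimension of the limit set is the maximum of $\delta$ and the ranks of the cusps \cite{Fra}. Here the cusps have rank one and $1\leq\delta<2$, so the Assouad dimension of $\cC$ is $\delta$. It is the same in the spherical and Euclidean metrics \cite[Theorem A.10]{Luu}.

\begin{lemma}\label{schur}
Let $p>0$.
\begin{enumerate}
\item[(i)] If $p>\delta$, then $\sup_{z\in\Omega}\int_\Omega\kappa(z,u)^p\,dm(u)<\infty$.
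\item[(ii)] If $2p>\delta$, then $\kappa^p$ is the kernel of a bounded operator on $L^2(\Omega,m)$.
\item[(iii)] If $\int_{\Omega_j}\kappa(z,u)^p\,dm(u)<\infty$ for some $z\in\Omega$ and some $j$, then $p>\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p'>\delta$, the part of $\cC$ in a disc of radius $R$ is covered by $C(R/t)^{p'}$ discs of radius $t\leq R$. So, if $R\geq r(z)$, the set of $u$ with $|u-z|<R$ and $t/2<r(u)\leq t$ has $m$-measure at most $C(R/t)^{p'}$. This set is empty for $t>16R$. Summing over dyadic $t$ gives $\int_{|u-z|<R}r^q\,dm\leq CR^q$ for each $q>\delta$. If $\delta-p<e<p$, summation over the annuli of radii $2^jr(z)$ now gives
$$\int_\Omega\kappa(z,u)^pr(u)^e\,dm(u)\leq Cr(z)^e\sum_{j\geq0}2^{j(e-p)}\leq Cr(z)^e.$$
The choice $e=0$ proves (i), and Schur's test proves (ii).

For (iii), note that $\kappa(z,u)\geq c\,r(u)/(1+|u|^2)$ for fixed $z$, and that $r(\gamma u)=|\gamma'(u)|r(u)$. Unfolding the integral, we find a point $u$ where the $p$-th powers of the spherical derivatives of the elements of $\Gamma$ are summable. The spherical derivative of $\gamma$ is at least $e^{-\dist(o,\gamma o)}$, where $o$ is the centre of the ball model. So the Poincar\'e series converges at $p$.
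\end{proof}

\subsubsection{Reflections}
A \emph{reflection} will mean a smooth orientation reversing diffeomorphism $a:\Omega_1\to\Omega_2$ which commutes with $\Gamma$, is bi-Lipschitz for the hyperbolic metrics, and extends to the identity on $\cC$. The conformally natural reflection \cite{DE,EN} is an example. We often write $a$ for $a(u)$. By \cite{Ahl}, $|u-x|\asymp|a-x|$ for all finite $x\in\cC$. It follows that, for $z,u\in\Omega_1$,
\begin{equation}\label{refl}
\begin{gathered}
|u-a|\asymp r(u)\asymp r(a),\qquad |z-a|\asymp r(z)+r(u)+|z-u|,\\
|a_{\bar u}|^2\asymp|a_{\bar u}|^2-|a_u|^2\asymp1 .
\end{gathered}
\end{equation}
For a Fuchsian group we take $a(u)=\bar u$.

\subsection{The function $S_2[s]$}
\subsubsection{Integral operators of weight $s$}
Let $s>1/2$. Let $H_j$ be the space of $L^2$ forms of type $(s,0)$ on $\Omega_j$, and $A_j$ the subspace of holomorphic forms. The dual of $H_2$ is the space $H_2'$ of $L^2$ forms of type $(1-s,1)$. The dual of $A_2$ is its subspace $A_2'=\{r^{2s-2}\bar\psi:\psi\in A_2\}$. We denote by $P$ and $P'$ the orthogonal projections onto $A_1$ and $A_2'$. Kernels are taken with respect to Lebesgue measure.

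Fix a branch of $\log(z-\zeta)$ on the simply connected set $\Omega_1\times\Omega_2$, and define
\begin{align*}
k(z,\zeta)&=\frac{2s-1}{\pi}\frac1{(z-\zeta)^{2s}},\\
\cB(\phi,\psi)&=-\iint\limits_{\Omega_1}\phi(u)\psi(a)(u-a)^{2s-2}a_{\bar u}\,d^2u,\qquad \phi\in H_1,\ \psi\in H_2 .
\end{align*}
Then $|k|_r\asymp\kappa^s$. By \eqref{refl}, the pairing $\cB$ defines a bounded operator $b:H_1\to H_2'$. We put
$$B[s]=P'b|_{A_1}:A_1\to A_2' .$$
If $2s>\delta$, Lemma \ref{schur} shows that $k$ defines a bounded operator $k:H_2'\to H_1$. Its kernel is holomorphic in both variables, so $k=PkP'$. In this case we put
$$K[s]=k|_{A_2'}:A_2'\to A_1 .$$
On $\Omega_1\times\Omega_1$ consider the kernels
$$\Pi(z,u)=-\frac{2s-1}{\pi}\frac{(u-a)^{2s-2}a_{\bar u}}{(z-a)^{2s}},\qquad
G(z,u)=\frac1{\pi(z-u)}\left(\frac{u-a}{z-a}\right)^{2s-1}.$$
The first is the kernel of $kb$. Both have type $(s,0)$ in $z$, and their types in $u$ are $(1-s,1)$ and $(1-s,0)$. By \eqref{refl},
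\begin{equation}\label{Gbound}
|\Pi|_r\leq C\kappa^s,\qquad |G|_r\leq C\kappa^s\left(1+\frac{r(u)}{|z-u|}\right).
\end{equation}
The next lemma is Bers' reproducing formula \cite{Bers}, for real weight.

\begin{lemma}\label{repr}
Let $2s>\delta$. Then $G$ is a bounded operator from $L^2$ forms of type $(s,1)$ to $H_1$. If $\phi\in H_1$ is smooth and $\db\phi\in L^2$, then
$$\phi=\Pi\phi+G\,\db\phi .$$
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{Gbound} and Lemma \ref{schur}, since the singularity on the diagonal is integrable. Off the diagonal $\pa G/\pa\bar u=\Pi$. So for compactly supported $\phi$ the identity is the Cauchy--Pompeiu formula at $z$ for the function $u\mapsto\phi(u)((u-a)/(z-a))^{2s-1}$. The general case follows by multiplying by cut-off functions and passing to the limit in $L^2$.
\end{proof}

For a Fuchsian group, $\delta=1$ and $\Pi$ is the Bergman projection. Let $G^0$ be the kernel $G$ of the group $\Gamma_1$, transplanted to $\Omega_1$ by $f_1$. Then for every $s>1/2$ the operator $G^0$ is bounded, and
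\begin{equation}\label{repr0}
\phi=P\phi+G^0\db\phi
\end{equation}
for $\phi$ as in the lemma.

\begin{proposition}\label{invertible}
The kernel $k$ defines a bounded operator $H_2'\to H_1$ if and only if $2s>\delta$. In that case $K[s]$ is invertible and $K[s]^{-1}=B[s]$.
\end{proposition}
\begin{proof}
Suppose that $k$ is bounded. Applying it to a radial bump function centred at $\zeta$ gives $k(\cdot,\zeta)\in H_1$. Hence $2s>\delta$ by Lemma \ref{schur}(iii). Conversely let $2s>\delta$. Lemma \ref{repr} gives $K[s]B[s]=I$, so $K[s]$ is onto. Up to a constant factor, its transpose is the same operator with $\Omega_1$ and $\Omega_2$ exchanged. So the transpose is also onto, and $K[s]$ is injective.
\end{proof}

\subsubsection{The definition of $S_2[s]$}
For $\gamma\in\Gamma$ choose $\log\gamma'$ on $\Omega$ so that
$$\log\gamma'(z)+\log\gamma'(\zeta)=2\log(\gamma z-\gamma\zeta)-2\log(z-\zeta),\qquad z\in\Omega_1,\ \zeta\in\Omega_2 .$$
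Then $\Gamma$ acts projectively and unitarily on our spaces. An operator is \emph{invariant} if it intertwines these actions. All the operators above are invariant.

Let $\cF$ be a fundamental domain in $\Omega_1$. For a positive invariant operator $T$ on $L^2$ forms on $\Omega_1$ put $\Tr T=\operatorname{tr}(1_\cF T1_\cF)$, and similarly on $\Omega_2$. This is Atiyah's $\Gamma$-trace \cite{Ati}. It is faithful and normal, and unfolding shows that $\Tr T^*T=\Tr TT^*$; the phases of the action cancel in this computation. In the same way, if $T,T'$ are invariant kernels of complementary types, square integrable on $\cF\times\Omega_1$, then
\begin{equation}\label{cyc}
\Tr (TT'):=\iint\limits_\cF\iint\limits_{\Omega_1}T(z,u)T'(u,z)\,d^2u\,d^2z=\Tr(T'T).
\end{equation}
The $\Gamma$-dimension of a closed invariant subspace is the trace of its projection. Both $A_1$ and $A_2$ have $\Gamma$-dimension
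$$d_s=\frac{2s-1}{\pi}\,m(\cF),$$
which is finite and constant on $\DD$.

For a bounded invariant operator $T$ defined on a space of finite $\Gamma$-dimension, put
$$\cD(T)=\Tr\log T^*T\in[-\infty,\infty).$$
This is twice the logarithm of the Fuglede--Kadison determinant. It satisfies $\cD(TT')=\cD(T)+\cD(T')$ when $T'$ is invertible \cite{FK}. For a holomorphic family of invertible operators, $\pa\cD(T)=\Tr(T^{-1}\pa T)$, so $\cD(T)$ is pluriharmonic.

\begin{definition}
For $s>1/2$, the function $S_2[s]$ on $\DD$ is $S_2[s]=\cD(B[s])$.
\end{definition}

For $2s>\delta$ this agrees with the definition in \eqref{intro}. In particular, for closed surfaces $S_2[1]$ is the function $S_2$ of \cite{Teo1}. At a Fuchsian group $B[s]$ is unitary, and $S_2[s]=0$. Exchanging $\Omega_1$ with $\Omega_2$ and $a$ with $a^{-1}$ transposes $\cB$ up to a constant phase, and so does not change $S_2[s]$.

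\subsubsection{Dependence on the weight}
\begin{lemma}\label{weight}
For every $s>1/2$, the operator $B[s]$ is independent of the reflection. For fixed $\Gamma$, the function $S_2[s]$ is real analytic in $s\in(\delta/2,\infty)$.
\end{lemma}
\begin{proof}
Pull forms back by $f_1,f_2$ and multiply by $r^s$. This identifies $H_1,H_2$ with $L^2(\U,m)$, $L^2(\bL,m)$, which do not depend on $s$. With $u=f_1(z)$ and $\zeta=f_2^{-1}(a(u))$, the pairing becomes
$$\int_\U\phi(z)\psi(\zeta)e^{s\lambda(z)}\theta(z)\,dm(z),\qquad \theta=-\frac{r(u)^2a_{\bar u}}{(u-a)^2},$$
where
$$\lambda=\log\frac{u-a}{2\im z\,f_1'(z)}+\log\frac{u-a}{2|\im\zeta|\,f_2'(\zeta)} .$$
The function $\theta$ is bounded. We claim that $\lambda$ is bounded too. Extend $f_1$ quasiconformally by $f_1(\bar z)=a(f_1(z))$. The maps
$$F_z(t)=\frac{f_1(z+t\im z)-f_1(z)}{f_1'(z)\im z},\qquad z\in\U,$$
are uniformly quasiconformal in $\C$ and conformal in the unit disc, with $F_z(0)=0$, $F_z'(0)=1$. They therefore lie in a compact family of such maps. So the branch of $\log(F_z(t)/t)$ which vanishes at $t=0$ is bounded at $t=-2i$, uniformly in $z$. This value is continuous in $z$, and so differs from the first term of $\lambda$ by a constant. The second term is treated in the same way.

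Thus $b$ is an entire function of $s$. The kernel of $P$ with respect to $m$ is now
$$\frac{2s-1}{\pi}\left(\frac{2i\sqrt{\im z\im z'}}{z-\ov{z'}}\right)^{2s}.$$
It is bounded by $C\kappa^{\re s}$, locally uniformly in complex $s$. By Lemma \ref{schur} for $\Gamma_1$, the operator $P$ is holomorphic for $\re s>1/2$, and $P1_\cF$ is holomorphic in the Hilbert--Schmidt norm. The operator $P'$ is holomorphic for the same reason. Hence $P'bP$ is analytic in $s>1/2$. It is independent of $a$ for $2s>\delta$ by Proposition \ref{invertible}, and so for all $s>1/2$.

For $2s>\delta$, the operator $T=Pb^*P'bP+I-P$ is positive, invertible and real analytic in $s$. So $S_2[s]=\operatorname{tr}(1_\cF P(\log T)P1_\cF)$ is real analytic.
\end{proof}

\section{The first variation of the function $S_2[s]$}

We begin by moving the operators of nearby groups to fixed Hilbert spaces. For small $\mu\in\Omega^{-1,1}(\Gamma)$ and $w=w_\mu$, define
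$$\Phi_\mu(z,\zeta)=\log\frac{w_z(z)\,w_z(\zeta)\,(z-\zeta)^2}{(w(z)-w(\zeta))^2},\qquad z\in\Omega_1,\ \zeta\in\Omega_2,$$
with $\Phi_0=0$. The map $w$ is a smooth diffeomorphism on $\Omega$ and depends holomorphically on $\mu$ \cite{AB}. So $\Phi_\mu$ is holomorphic in $\mu$. It is invariant under the diagonal action of $\Gamma$.

\begin{lemma}\label{Phi}
For small $\mu$ we have $|\Phi_\mu|\leq C\|\mu\|_\infty\log(1/\kappa)$. If $2s>\delta$, the kernels $k_\mu=ke^{s\Phi_\mu}$ define, for small $\mu$, a holomorphic family of bounded invariant operators $H_2'\to H_1$.
\end{lemma}
\begin{proof}
Let $D$ be the disc about $z\in\Omega$ of radius $\frac12\dist(z,\cC)$. After rescaling $D$ to unit size, the $C^1$ norm of the harmonic differential $\mu$ is at most $C\|\mu\|_\infty$. The interior Schauder estimate and the quasisymmetry of $w$ give
$$r(z)|w_z(z)|\leq C\sup_D|w-w(z)|\leq C\dist(w(z),w(\cC)).$$
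The curve $w(\cC)$ separates $w(z)$ from $w(\zeta)$. Therefore $\re\Phi_\mu\leq C+\log(1/\kappa)$ on a fixed ball of differentials. The Borel--Carath\'eodory inequality gives the first assertion. Hence $|k_\mu|_r\leq C\kappa^{s(1-C\|\mu\|_\infty)}$, and the second follows from Lemma \ref{schur}.
\end{proof}

For the rest of this section $\mu$ vanishes on $\Omega_2$. A superscript $\mu$ marks objects belonging to $\Gamma^\mu$. As $w_\mu$ is conformal on $\Omega_2$, it identifies $H_2^\mu,A_2^\mu$ unitarily with $H_2,A_2$. On $\Omega_1$ put
$$J_\mu\phi=(\phi\circ w_\mu)\,(\pa w_\mu)^s,\qquad L_\mu\phi=\mu\phi_z+s\mu_z\phi .$$
The operator $L_\mu$ commutes with conformal changes of coordinate. The map $J_\mu$ takes the holomorphic forms onto the solutions of $\db\phi=L_\mu\phi$.

\begin{lemma}\label{transport}
Let $s>1/2$. For small $\mu$, the operator $Q_\mu=PJ_\mu:A_1^\mu\to A_1$ is bounded and invertible. The family $Q_\mu Q_\mu^*$ is real analytic in $\mu$, and $J_\mu Q_\mu^{-1}:A_1\to H_1$ is holomorphic in $\mu$.
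\end{lemma}
\begin{proof}
Use $f_1$ to identify $\Omega_1$ with $\U$. Let $\nu$ be a second small differential vanishing on $\Omega_2$. Let $\Phi^0_{\mu,\nu}$ be the function $\Phi$ for the group $\Gamma_1$ and the differential which equals $\mu(z)$ on $\U$ and $\ov{\nu(\bar z)}$ on $\bL$. By Lemma \ref{Phi} for $\Gamma_1$, the kernels
$$p_{\mu,\nu}(z,u)=P(z,u)\exp\bigl(s\Phi^0_{\mu,\nu}(z,\bar u)\bigr)$$
define bounded operators on $H_1$, holomorphic in $\mu$ and antiholomorphic in $\nu$.

For $\nu=\mu$, the quasiconformal map in question preserves $\U$, where it equals $w^0=(f_1^\mu)^{-1}w_\mu f_1$. The quantity $\exp\Phi^0_{\mu,\mu}(z,\bar z)=(|w^0_z|\im z/\im w^0)^2$ is bounded above and below. So $J_\mu:H_1^\mu\to H_1$ is bounded and invertible. The formula for the Bergman kernel of $\U$ gives $J_\mu P^\mu J_\mu^*=p_{\mu,\mu}$. Hence
\begin{equation}\label{QQ}
Q_\mu Q_\mu^*=Pp_{\mu,\mu}|_{A_1},
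\end{equation}
which is real analytic and close to the identity. Thus $Q_\mu$ is onto. Its kernel has $\Gamma$-dimension $d_s-d_s=0$, so it is invertible. Finally, the range of $p_{\mu,0}$ consists of $L^2$ solutions of $\db\phi=L_\mu\phi$, and so lies in $J_\mu A_1^\mu$. Therefore $J_\mu Q_\mu^{-1}=p_{\mu,0}(Pp_{\mu,0}|_{A_1})^{-1}$, which is holomorphic.
\end{proof}

Put $h_\mu=B[s]^\mu Q_\mu^{-1}:A_1\to A_2'$. For every $s>1/2$ we then have
\begin{equation}\label{split}
S_2[s](\Gamma^\mu)=\cD(h_\mu)+\Tr\log Q_\mu Q_\mu^* .
\end{equation}
The next lemma contains the main computation. We write $\cS$ for the Schwarzian derivative.

\begin{lemma}\label{local}
Let $2s>\delta$ and $\dot k=\frac{\pa}{\pa\vep}\big|_{\vep=0}k_{\vep\mu}$. Then
$$\Tr(P\dot kb)=\frac{6s^2-6s+1}{6\pi}\iint\limits_\cF\cS(f_1^{-1})\mu\,d^2u .$$
\end{lemma}
\begin{proof}
Let $v=\frac{\pa}{\pa\vep}\big|_{\vep=0}w_{\vep\mu}$, so that $v_{\bar z}=\mu$. Then $\dot k=s\alpha k$, where
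$$\alpha(z,\zeta)=v_z(z)+v'(\zeta)-2\,\frac{v(z)-v(\zeta)}{z-\zeta}.$$
This function is invariant and holomorphic in $\zeta$. By Lemma \ref{Phi} it is $O(\log(1/\kappa))$. Differentiation gives
\begin{equation}\label{alpha}
\alpha_{\bar z}=\mu_z-\frac{2\mu}{z-\zeta},\qquad
\alpha_{\zeta\bar z}=-\frac{2\mu}{(z-\zeta)^2},\qquad
\alpha_{\zeta z}=-\frac{2\alpha}{(z-\zeta)^2}.
\end{equation}
The operator $T=\dot kb$ has kernel $s\alpha(z,a(u))\Pi(z,u)$. By \eqref{alpha}, $\db T=L_\mu\Pi$, where both derivatives act on $z$. By Lemma \ref{schur}(i), the kernels $P$, $\Pi$, $T$ and $L_\mu\Pi$ are square integrable in each variable, uniformly in the other.

Let $R=G-G^0$. The poles cancel, so $R$ is smooth, and it is holomorphic in $z$. Moreover $\|R(\cdot,u)\|\leq Cr(u)^{s-1}$. Outside the hyperbolic unit disc about $u$ this follows from \eqref{Gbound} and Lemma \ref{schur}(i), for $\Gamma$ and for $\Gamma_1$. Inside that disc it follows from the maximum principle. In particular $\Pi R=R$.

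Apply Lemma \ref{repr} and \eqref{repr0} to $T(\cdot,u)$ and subtract. This gives
$$PT=\Pi T+R\,(L_\mu\Pi).$$
Since $\dot k$ is holomorphic in $\zeta$, we have $\dot k=\dot kP'$. Hence $T\Pi=\dot kB[s]K[s]P'b=T$. All the kernels are continuous, so \eqref{cyc} yields
\begin{equation}\label{diag}
\Tr(PT)=\iint\limits_\cF\bigl(T(u,u)+(L_\mu R)(u,u)\bigr)\,d^2u .
\end{equation}

Let $E=E_0(u)+E_1(u)(z-u)+\cdots$ be a smooth kernel near the diagonal, holomorphic in $z$ and of the same type as $R$. Then
$$(L_\mu E)(u,u)=\mu\, q[E]+s\,\pa(\mu E_0),\qquad q[E]:=E_1-s\,\pa E_0 .$$
As $E_0$ is a form of type $(1,0)$, this shows that $q[E]$ transforms as a quadratic differential. From the expansion
$$G-\frac1{\pi(z-u)}=-\frac{2s-1}{\pi(u-a)}+\frac{s(2s-1)}{\pi(u-a)^2}(z-u)+\cdots$$
we get
$$q\left[G-\frac1{\pi(z-u)}\right]=\frac{s(2s-1)}{\pi}\frac{a_u}{(u-a)^2}.$$
For $\Gamma_1$ this expression vanishes, because $a=\bar u$. So with $\varphi=f_1^{-1}$ we have $q[G^0-1/(\pi(z-u))]=q[E]/\pi$, where
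$$E=\frac{\varphi'(z)^s\varphi'(u)^{1-s}}{\varphi(z)-\varphi(u)}-\frac1{z-u}.$$
In terms of $N=\varphi''/\varphi'$, the coefficients of this kernel are
$$E_0=\left(s-\frac12\right)N,\qquad E_1=\left(\frac s2-\frac16\right)N'+\frac12\left(s^2-s+\frac16\right)N^2 .$$
Thus $q[E]=-(s^2-s+\frac16)\cS(\varphi)$. The integrand in \eqref{diag} is therefore
$$\frac{6s^2-6s+1}{6\pi}\cS(\varphi)\mu+\frac{s(2s-1)}{\pi}\,\frac{\mu a_u-\alpha(u,a)a_{\bar u}}{(u-a)^2}+s\,\pa\bigl(\mu(u)R(u,u)\bigr).$$
The last two terms are exact. For the middle one, \eqref{alpha} gives
$$d\bigl(\alpha_\zeta(u,a)\,da\bigr)=2\,\frac{\mu a_u-\alpha(u,a)a_{\bar u}}{(u-a)^2}\,du\wedge d\bar u .$$
The one-forms $\alpha_\zeta(u,a)\,da$ and $\mu(u)R(u,u)\,d\bar u$ are invariant, and they are bounded by Cauchy's estimates. Their differentials are bounded as well, since the whole integrand and its first two terms are bounded. By Stokes' theorem on $\Gamma\bk\Omega_1$, only the first term contributes.
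\end{proof}

\begin{theorem}\label{vary}
Let $2s>\delta$ at $\Gamma\in\DD$. Near $\Gamma$, the function $S_2[s]$ is real analytic on the slice through $\Gamma$. For $\mu\in\Omega^{-1,1}(\Gamma)$ vanishing on $\Omega_2$,
$$\frac{\pa}{\pa\vep}\Big|_{\vep=0}S_2[s](\Gamma^{\vep\mu})=-\frac{6s^2-6s+1}{6\pi}\iint\limits_{\Gamma\bk\Omega_1}\cS(f_1^{-1})\mu\,d^2u .$$
\end{theorem}
\begin{proof}
The dimension $\delta$ is continuous on $\DD$, by the H\"older continuity of quasiconformal maps. So for small $\mu$ we have $h_\mu^{-1}=Q_\mu K[s]^\mu=Pk_\mu|_{A_2'}$. This family is holomorphic, and \eqref{split} gives analyticity. By \eqref{split} and \eqref{QQ}, the derivative is
$$-\Tr(P\dot kb)+\Tr(P\dot p),\qquad \dot p=\frac{\pa}{\pa\vep}\Big|_{\vep=0}p_{\vep\mu,0}.$$
Now $\dot p$ is the operator $\dot kb$ of the Fuchsian group $\Gamma_1$, for which the Schwarzian derivative is zero. Applying Lemma \ref{local} to both terms finishes the proof.
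\end{proof}

\section{The classical Liouville action}

The classical Liouville action $S_{cl}:\DD\to\R$ was constructed in \cite{TT1} for closed surfaces. For groups with parabolic and elliptic elements we refer to Park and Teo \cite{PT}. We need the following part of their results.

\begin{theorem}[{\cite{TT1}, \cite[Theorem 1.1]{PT}}]\label{action}
The function $S_{cl}$ is constant on the Fuchsian locus, and $-S_{cl}$ is a Weil-Petersson potential on $\DD$. For $\mu\in\Omega^{-1,1}(\Gamma)$ vanishing on $\Omega_2$,
$$\frac{\pa}{\pa\vep}\Big|_{\vep=0}S_{cl}(\Gamma^{\vep\mu})=2\iint\limits_{\Gamma\bk\Omega_1}\cS(f_1^{-1})\mu\,d^2u .$$
\end{theorem}

The normalized potential is $\SSS=S_{cl}(\Gamma_0)-S_{cl}$. For closed surfaces of genus $g$ one has $S_{cl}(\Gamma_0)=8\pi(2g-2)$.

\begin{theorem}\label{main}
Let $\Gamma_0$ be any Fuchsian group of finite covolume, and let $\Gamma\in\DD$ have a limit set of Hausdorff dimension $\delta$. For every real $s>\delta/2$,
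\begin{equation}\label{formula}
S_2[s](\Gamma)=\frac{6s^2-6s+1}{12\pi}\,\SSS(\Gamma).
\end{equation}
\end{theorem}
\begin{proof}
First let $s\geq1$. Then $2s>\delta$ on all of $\DD$. By Theorems \ref{vary} and \ref{action}, the difference of the two sides is constant on each slice. Both sides vanish at the Fuchsian point of the slice, so they are equal. Now fix $\Gamma$. By Lemma \ref{weight}, both sides are real analytic in $s\in(\delta/2,\infty)$. So they agree on this whole interval.
\end{proof}

\begin{corollary}
For every real $s\geq1$, the function $12\pi S_2[s]/(6s^2-6s+1)$ is a Weil-Petersson potential on all of $\DD$.
\end{corollary}

\section{The function $S_2[s]$ below the critical weight}

In this section $\Gamma_0$ is cocompact and torsion free.

\subsection{Small singular values}
For an invariant operator $T$ defined on $A_1$, let $n_T(\eta)$ be the $\Gamma$-dimension of the spectral subspace of $(T^*T)^{1/2}$ for the interval $[0,\eta]$.

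\begin{proposition}\label{small}
Every Fuchsian point of $\DD$ has a neighbourhood on which
$$n_{B[s]}(\eta)\leq C\eta^{2/3}\qquad\text{for all } \eta>0 \text{ and } \tfrac12<s\leq1,$$
with a single constant $C$.
\end{proposition}
\begin{proof}
We may assume that the point is $\Gamma_0$. Let $\Gamma=\Gamma_0^\nu$, with $\nu$ in a small ball of $\Omega^{-1,1}(\Gamma_0)$, and use the reflection $a(w_\nu(z))=w_\nu(\bar z)$. The constants $c,C>0$ below do not depend on $\nu,s,\eta$, and they do not change when the ball is made smaller.

By compactness of the surface, $w_\nu$ is uniformly bi-Lipschitz for the hyperbolic metrics. Lemma \ref{Phi} for $\Gamma_0$ and \eqref{refl} give $\kappa(w_\nu(z),w_\nu(u))\leq C\kappa_0(z,u)^{7/8}$ for $z,u\in\U$, where $\kappa_0$ is the function $\kappa$ of $\Gamma_0$. Let $\Pi_1,G_1$ be the kernels $\Pi,G$ of weight one for $\Gamma$. Lemma \ref{schur} for $\Gamma_0$ then gives
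\begin{equation}\label{unif}
\|G_1\|\leq C,\qquad \sup_{z\in\Omega_1}\int_{\Omega_1}\kappa(z,u)^{4/3}\,dm(u)\leq C .
\end{equation}

Put $n=n_{B[s]}(\eta)$. Since $n\leq d_1$, we may assume that $\eta$ is smaller than any fixed constant. We may also assume $n>0$. Let $V\subset A_1$ and $W\subset A_2$ be the spectral subspaces on which the singular values of $B[s]$ and of its transpose are at most $\eta$. Both have $\Gamma$-dimension $n$, because $A_1$ and $A_2$ have the same finite $\Gamma$-dimension. For $\phi\in A_1$ and $\psi\in A_2$ we have
\begin{equation}\label{null}
|\cB(\phi,\psi)|\leq\eta\|\phi\|\|\psi\|\qquad\text{if }\phi\in V\text{ or }\psi\in W .
\end{equation}

\emph{Step 1. A large primitive.} For $\psi\in W$ let $\beta=-\psi(a)(u-a)^{2s-2}a_{\bar u}$, so that $\cB(\phi,\psi)=\iint\phi\beta\,d^2u$. Put
$$\tilde\beta=r^{2-2s}\bar\beta\in H_1,\qquad \beta_0=r^{2s-2}\,\ov{P\tilde\beta},\qquad \xi=-(G^0)^t\beta,$$
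where $t$ denotes the transpose. Then $\|\beta\|\asymp\|\psi\|$, and $\|\beta_0\|\leq\eta\|\psi\|$ by \eqref{null}. The map $\psi\mapsto\xi$ is a bounded invariant operator into $L^2$ forms of type $(1-s,0)$; we do not need a uniform bound for its norm. Transposing \eqref{repr0} gives
$$\db\xi=\beta-\beta_0 .$$
In particular $\xi$ is smooth.

The form $\tilde\beta$ is almost holomorphic. Indeed, its conjugate is $e\cdot(\psi\circ a)$, with $e=-r^{2-2s}(u-a)^{2s-2}a_{\bar u}$. Writing $\nabla\psi=r^{-2s}\pa(r^{2s}\psi)$, we have
\begin{gather*}
\pa\bigl(e\cdot(\psi\circ a)\bigr)=e\cdot\bigl(a_u\,(\nabla\psi)\circ a+\varpi\,\psi\circ a\bigr),\\
\varpi=\pa\log e-2s\,a_u\,(\pa\log r)\circ a .
\end{gather*}
The functions $|\varpi|_r$ and $|a_u|r(u)/r(a)$ are $\Gamma$-invariant. They depend continuously on $\nu$ and on $s\in[\frac12,1]$, and they vanish for $\nu=0$. Cauchy's estimates give $\|\nabla\psi\|\leq C\|\psi\|$. Hence $\|\db\tilde\beta\|\leq\tau\|\psi\|$, where $\tau>0$ can be made as small as we like by shrinking the ball. For small $\eta$, Stokes' theorem now gives
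\begin{equation}\label{large}
c\|\psi\|^2\leq\|\beta-\beta_0\|^2=\iint\tilde\beta\,\db\xi\,d^2u=-\iint\xi\,\db\tilde\beta\,d^2u\leq\tau\|\psi\|\|\xi\| .
\end{equation}

\emph{Step 2. Densities.} Choose orthonormal bases $(\phi_i)$ of $V$ and $(\psi_j)$ of $W$, and let $\beta_j,\xi_j$ correspond to $\psi_j$. The functions
$$\rho=\sum_i|\phi_i|_r^2,\qquad \rho_1=\sum_j|\xi_j|_r^2,\qquad \rho_2=\sum_j|\db\xi_j|_r^2$$
are $\Gamma$-invariant. We have $\int_\cF\rho\,dm=n$. Define $M>0$ by $\int_\cF\rho_1\,dm=M^2n$. If $X$ is the operator $\psi\mapsto\xi$, this integral equals $\Tr XX^*=\Tr X^*X$. So $M$ is finite, and $M\geq c/\tau$ by \eqref{large}. We may assume $M\geq1$.

The sequences $(\phi_i)$, $(\psi_j)$ and $(P\tilde\beta_j)$ are holomorphic forms with values in $\ell^2$. Their squared pointwise norms are invariant, with integral at most $Cn$ over a fundamental domain. By the mean value inequality on hyperbolic unit discs, these squared norms are at most $Cn$ everywhere. This bounds $\rho$ and $\rho_2$. The Cauchy--Pompeiu formula for $(\xi_j)$ times a cut-off function on such a disc then bounds $\rho_1$ by $C(M^2n+\sup\rho_2)$. Thus
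\begin{equation}\label{sup}
\rho\leq Cn,\qquad\rho_2\leq Cn,\qquad\rho_1\leq CM^2n .
\end{equation}

The function $\log\sum|\phi_i|^2$ is subharmonic. So $y=\log(\rho/n)$ satisfies $\Delta y\geq-C$ on the compact surface $\Gamma\bk\Omega_1$, and $|\sup y|\leq C$. Green's formula shows that $\sup y$ exceeds the mean of $y$ by at most $C$. Hence $\int_\cF|y|\,dm\leq C$. For $0<c<1$, the set where $\rho<cn$ therefore has measure at most $C/\log(1/c)$. By \eqref{sup}, for a small fixed $c$ this set carries at most half of the integral of $\rho_1$. We conclude that
\begin{equation}\label{overlap}
\int_\cF\rho\rho_1\,dm\geq cM^2n^2,\qquad \int_\cF\rho\rho_2\,dm\leq Cn^2 .
\end{equation}

\emph{Step 3. Products of weight one.} On the Hilbert tensor product $V\otimes W$ define $\Theta_1(\phi\otimes\psi)=\phi\xi$ and $\Theta_2(\phi\otimes\psi)=\phi\,\db\xi$. Their values are forms of types $(1,0)$ and $(1,1)$. The Cauchy--Schwarz inequality in $j$ and the orthonormality of the $\phi_i$ give
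\begin{equation}\label{tensor}
\Bigl\|\sum_{i,j}c_{ij}\phi_i\xi_j\Bigr\|^2\leq\sup\rho_1\cdot\sum_{i,j}|c_{ij}|^2 .
\end{equation}
So $\Theta_1$ is bounded, and likewise $\Theta_2$. Both are invariant for the diagonal action, and $\Tr\Theta_l\Theta_l^*=\int_\cF\rho\rho_l\,dm$ for $l=1,2$. Lemma \ref{repr} in weight one gives $\Pi_1\Theta_1=\Theta_1-G_1\Theta_2$. By the trace property,
$$\Tr(G_1\Theta_2\Theta_2^*G_1^*)\leq\|G_1\|^2\Tr\Theta_2\Theta_2^* .$$
Together with \eqref{unif} and \eqref{overlap}, this gives
$$\Bigl(\int_\cF\sum_{i,j}|\Pi_1(\phi_i\xi_j)|_r^2\,dm\Bigr)^{1/2}\geq cMn-Cn .$$
We now fix the ball so small that $M\geq 2C/c$. Then there is a point $z\in\cF$ at which the matrix $T_{ij}=r(z)\,\Pi_1(\phi_i\xi_j)(z)$ has Hilbert--Schmidt norm
\begin{equation}\label{HS}
\|T\|_{\rm HS}\geq cMn .
\end{equation}
This norm is finite, since $\Theta_1$ is bounded.

\emph{Step 4. The operator norm of $T$.} The function $F(\zeta)=-r(z)/(\pi(z-\zeta))$ is holomorphic on $\Omega_2$, where $|F|\leq4/\pi$. It satisfies $r(z)\Pi_1(z,\cdot)=\db(F\circ a)$. For $\phi\in V$ and $\psi\in W$, Stokes' theorem gives
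\begin{align*}
r(z)\,\Pi_1(\phi\xi)(z)&=-\iint(F\circ a)\,\phi\,(\beta-\beta_0)\,d^2u\\
&=-\cB(\phi,F\psi)+\iint(F\circ a)\,\phi\,\beta_0\,d^2u .
\end{align*}
By \eqref{null}, the operator norm of $T$ is at most $8\eta/\pi$.

Let $\omega=\sum\ov{T_{ij}}\,\phi_i\xi_j$. By the last bound, \eqref{sup} and \eqref{tensor},
$$\|\omega\|_\infty\leq C\eta Mn,\qquad \|\omega\|\leq CMn^{1/2}\|T\|_{\rm HS}.$$
H\"older's inequality, \eqref{Gbound} and \eqref{unif} yield
$$\|T\|_{\rm HS}^2=r(z)\,(\Pi_1\omega)(z)\leq C\|\omega\|_4\leq C\|\omega\|_\infty^{1/2}\|\omega\|^{1/2}.$$
Hence $\|T\|_{\rm HS}^3\leq C\eta M^2n^{3/2}$. Comparing with \eqref{HS}, we get $Mn^{3/2}\leq C\eta$. Since $M\geq1$, the proposition follows.
\end{proof}

Let $\cU$ be the union of these neighbourhoods, each taken open and connected. It is a connected open set containing the Fuchsian locus.

\subsection{Failure of the formula}
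We recall two general facts. First, for $0<x<d_s$ let $\sigma_T(x)=\inf\{\eta:n_T(\eta)>x\}$. These are the singular values of $T$ in increasing order, and $\cD(T)=2\int_0^{d_s}\log\sigma_T\,dx$. If $E\subset A_1$ is a closed invariant subspace of $\Gamma$-codimension $n$, the minimax principle \cite{FaK} gives
\begin{equation}\label{minimax}
\cD(T|_E)\leq2\int_n^{d_s}\log\sigma_T(x)\,dx .
\end{equation}
Second, if $T_\vep$ is a holomorphic family, then $\cD(T_\vep)$ is subharmonic or identically $-\infty$ \cite{Brown}. Indeed, it is the decreasing limit of $\Tr\log(T^*T+t)$ as $t\downarrow0$, and with $\dot T=\pa T/\pa\vep$,
$$\frac{\pa^2}{\pa\vep\,\pa\bar\vep}\Tr\log(T^*T+t)=t\,\Tr\bigl((T^*T+t)^{-1}\dot T^*(TT^*+t)^{-1}\dot T\bigr)\geq0 .$$

\begin{theorem}\label{sharp}
Let $\Gamma_0$ be cocompact and torsion free.
\begin{enumerate}
\item[(i)] At each point of $\cU$, the function $S_2[s]$ is finite and continuous for $s>1/2$, and tends to $0$ as $s\to1/2$. At each non-Fuchsian point of $\cU$, formula \eqref{formula} holds for $2s\geq\delta$ and fails for all $s$ sufficiently close to $1/2$.
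\item[(ii)] Let $1/2<s<1$, and let $\DD_s\subset\DD$ be the open set where $\delta<2s$. Then \eqref{formula} fails somewhere in every neighbourhood of every point of $\cU\cap\pa\DD_s$. The set $\cU\cap\pa\DD_s$ is nonempty for all $s$ sufficiently close to $1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{small} and \eqref{refl},
\begin{equation}\label{sv}
cx^{3/2}\leq\sigma_{B[s]}(x)\leq C
\end{equation}
for $1/2<s\leq1$, locally uniformly on $\cU$. So $\Tr\log(B[s]^*B[s]+t)$ converges to a finite limit as $t\downarrow0$, uniformly in these $s$. For fixed $t$ it is continuous in $s$, by the proof of Lemma \ref{weight}. Together with Theorem \ref{main}, this proves continuity and extends \eqref{formula} to $2s=\delta$. As $s\to1/2$ we have $d_s\to0$, and \eqref{sv} gives
$$|S_2[s]|\leq Cd_s(1+|\log d_s|)\to0 .$$
The right side of \eqref{formula} tends to $-\SSS/24\pi$. At a non-Fuchsian point the Grunsky operator is nonzero, so $\SSS>0$ by \eqref{teo}. This proves (i). It also shows that $\cU\not\subset\DD_s$ for $s$ near $1/2$. As $\cU$ is connected and meets $\DD_s$, the last assertion of (ii) follows.

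(ii) Suppose that \eqref{formula} holds on a neighbourhood $\mathcal W\subset\cU$ of a point of $\pa\DD_s$. We may take $\mathcal W$ to be a product of connected open subsets of the two Teichm\"uller spaces. It contains points inside and outside $\DD_s$. Changing one factor at a time, we find a fibre of one of the two projections of $\mathcal W$ with the same property. By the symmetry between $\Omega_1$ and $\Omega_2$, we may assume that this fibre lies in a slice. Let $\Gamma$ be a relative boundary point of $\DD_s$ in the fibre.

For small $\mu$ vanishing on $\Omega_2$, Lemma \ref{weight} allows us to compute $B[s]^\mu$ with the reflection $w_\mu aw_\mu^{-1}$. After a change of variable, the value of $h_\mu\phi$ on $\psi\in A_2$ is
$$-\iint\limits_{\Omega_1}(J_\mu Q_\mu^{-1}\phi)(u)\,\psi(a)\,(u-a)^{2s-2}e^{(1-s)\Phi_\mu(u,a)}(a_{\bar u}-\mu a_u)\,d^2u .$$
By Lemmas \ref{Phi} and \ref{transport}, $h_\mu$ is therefore holomorphic in $\mu$, whether or not it is invertible.

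Choose $\mu$ with $\Gamma^\mu\in\DD_s$, so small that all of this applies to $\vep\mu$ for $|\vep|\leq2$, with $\Gamma^{\vep\mu}\in\mathcal W$. Write $h(\vep)=h_{\vep\mu}$, and call $\vep$ \emph{good} if $\Gamma^{\vep\mu}\in\DD_s$. Let $\vep_0$ be the largest number in $[0,1]$ which is not good. Then $\vep_0<1$, and all points of $(\vep_0,1]$ are good.

The function $\SSS=12\pi S_2[1]$ is real analytic on the slice. By our assumption and \eqref{split}, $\cD(h(\vep))$ is real analytic for $|\vep|<2$. It is harmonic near the good points, where $h(\vep)$ is invertible. So it is harmonic on the whole disc. The operators $Q_{\vep\mu}^{\pm1}$ are uniformly bounded, so \eqref{sv} also gives $\sigma_{h(\vep)}(x)\geq cx^{3/2}$.

Let $D$ be the disc $|\vep-\vep_0|<1-\vep_0$, and let $I=[\vep_0+t,1]$. As $t\downarrow0$, the harmonic measure of $\pa D$ in $D\setminus I$, seen from $\vep_0$, tends to $0$. Fix $t>0$ and a neighbourhood $D'\subset D\setminus I$ of $\vep_0$ such that this harmonic measure is at most $1/6$ at every point of $D'$.

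Let $\vep_1\in D'$ and $\eta>0$, and suppose that $n=n_{h(\vep_1)}(\eta)>0$. Let $E\subset A_1$ be the spectral subspace on which the singular values of $h(\vep_1)$ exceed $\eta$. Since $\cD(h(\vep))$ is harmonic, the function
$$\Lambda(\vep)=\frac1{2n}\bigl(\cD(h(\vep)|_E)-\cD(h(\vep))\bigr)$$
is subharmonic. By the choice of $E$, we have $\Lambda(\vep_1)\geq\log(1/\eta)$. By \eqref{minimax},
$$\Lambda(\vep)\leq-\frac1n\int_0^n\log\sigma_{h(\vep)}(x)\,dx .$$
On $\ov D$ the right side is at most $C+\frac32\log(1/n)$. On $I$ it is at most $\max_I\log\|h(\vep)^{-1}\|$, which is finite because $I$ is a compact set of good points. The maximum principle in $D\setminus I$, together with $n\leq d_s$, gives
$$\log\frac1\eta\leq C+\frac14\log\frac1n,$$
where $C$ does not depend on $\vep_1$ or $\eta$. Thus $n_{h(\vep_1)}(\eta)\leq C\eta^4$. It follows that $\int_0^{d_s}\sigma_{h(\vep_1)}^{-2}\,dx\leq C$ for all $\vep_1\in D'$.

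For good $\vep_1\in D'$, this says that $\Tr K[s]K[s]^*$ is uniformly bounded at $\Gamma^{\vep_1\mu}$. Equivalently,
$$\int_\cF\int_{\Omega_2}|k_{\vep_1\mu}(z,\zeta)|_r^2\,dm(\zeta)\,dm(z)\leq C .$$
Let $\vep_1\downarrow\vep_0$. By Fatou's lemma the integral is finite at $\vep_0$. Lemma \ref{schur}(iii) for $\Gamma^{\vep_0\mu}$, with $p=2s$, then shows that $\vep_0$ is good. This contradiction proves (ii).
\end{proof}

\end{document}
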